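# Positive quaternionic Kähler orbifolds and symmetry rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a Lefschetz type theorem for Killing fields along quaternionic immersions, with no restriction on the codimension. As an application, a simply connected positive quaternionic Kähler orbifold of dimension $4m$ whose symmetry rank exceeds $\frac m2+2$ has symmetry rank $m+1$, and it arises from a quaternionic projective space by reduction by a torus. The bound is optimal for every $m\ge3$. In particular, a compact simply connected 3-Sasakian manifold of dimension $4m+3$ whose automorphism group has rank greater than $\frac m2+2$ is a toric quotient of a sphere.

## 0. Introduction

A Riemannian orbifold $M$ of dimension $4m$ is *quaternionic Kähler* if $\mathrm{End}(TM)$ has a parallel subbundle $Q$ locally spanned by anticommuting orthogonal almost complex structures $I,J,K=IJ$. For $m=1$ one requires that $M$ be Einstein and self-dual. We call $M$ *positive* if it is compact and connected with positive scalar curvature. LeBrun and Salamon [LS] conjectured that every positive quaternionic Kähler manifold is symmetric.

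For manifolds, the conjecture has often been approached through the *symmetry rank*, the rank of the isometry group. Bielawski [Bi] showed that rank $m+1$ forces $M=\mathbb HP^m$ or $Gr_2(\mathbb C^{m+2})$. Fang reached the same conclusion for rank $\ge m-2$ and $m\ge10$ by means of a connectedness theorem [F1], and later for rank $\ge\frac m2+3$ [F2]. After the work [BWW], Occhetta, Romano, Solá Conde and Wiśniewski [ORSW] proved that $M$ is symmetric if the rank is at least $\max(2,\frac{m-3}2)$. Proofs of the full conjecture appeared in the 2026 preprints [OAI] and [HLW] (see also [Fu]). They remove the rank hypothesis for manifolds. We do not use them.

These results leave out orbifolds, and with them all non-regular 3-Sasakian manifolds, which fibre over positive quaternionic Kähler orbifolds. Here the conjecture is false: reductions of quaternionic projective spaces by tori give infinitely many inhomogeneous examples [GL], [BGM]. Fang's proof ends by recognizing $M$ from $\pi_2(M)$ through [LS], and that step is not available for orbifolds. As far as we know, the existing classifications by symmetry rank all assume the maximal rank $m+1$. They are due to Bielawski [Bi] for 3-Sasakian manifolds and to Calderbank and Singer [CS] for 4-orbifolds. In this paper we prove the symmetry rank theorem for all orbifolds, with the optimal bound.

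Write $\tilde M$ for the universal orbifold cover, which is compact, and $\mathfrak g(M)$ for the Lie algebra of Killing fields. Put $\mathrm{rank}(M)=\mathrm{rank}\,\mathfrak g(\tilde M)$. We call $M^{4m}$ *toric* if $\mathrm{rank}(M)=m+1$.

A quaternionic immersion $N\to M$ is totally geodesic. Let $\nu$ be its normal bundle, of real rank $4c$, and let $\mathfrak{sp}(\nu)$ be the bundle of skew endomorphisms of $\nu$ commuting with $Q$. We call $\nu$ *abelian* if $\mathfrak{sp}(\nu)$ has abelian holonomy algebra. Equivalently, over $\tilde N$ this bundle has $c$ parallel sections spanning a Cartan subalgebra of each fibre.

**Theorem A.** *Let $N\to M$ be a quaternionic immersion of positive quaternionic Kähler orbifolds with $\dim N\ge8$. Assume that $N$ is toric and that the normal bundle is abelian. Then:*

(A1) *Every Killing field of $\tilde N$ is the restriction of a Killing field of $\tilde M$.*

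(A2) *$M$ is toric.*

Theorem A takes over the role of the connectedness theorem of [F1]. It compares isometry groups instead of homotopy groups, and it allows any codimension. The inclusion $\mathbb CP^2\subset\widetilde{Gr}_4(\mathbb R^8)$ shows that (A2) needs $\dim N\ge 8$. The inclusion $Gr_2(\mathbb C^4)\subset\widetilde{Gr}_4(\mathbb R^7)$ shows that it needs the hypothesis on $\nu$.

Our main result is the following.

**Theorem B.** *Let $M$ be a positive quaternionic Kähler orbifold of dimension $4m$. Then $\mathrm{rank}(M)\le m+1$. If*
$$\mathrm{rank}(M)>\frac m2+2,$$
*then $\mathrm{rank}(M)=m+1$, and $\tilde M$ is homothetic to the universal cover of a quaternionic Kähler quotient of some $\mathbb HP^{l-1}$ by a torus.*

Combining this with Bielawski's classification of 3-Sasakian manifolds of maximal rank [Bi] gives:

**Corollary 0.1.** *Let $S$ be a compact simply connected 3-Sasakian manifold of dimension $4m+3$. If a torus of dimension greater than $\frac m2+2$ acts effectively on $S$ by automorphisms, then $S$ is a 3-Sasakian quotient of a sphere by a torus.*

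For manifolds $M$, Theorem B and [Bi] recover the rank theorems of [F1] and [F2].

The Grassmannian $\widetilde{Gr}_4(\mathbb R^{m+4})$ has rank $[\frac m2]+2$, so Theorem B and Corollary 0.1 are sharp for every $m\ge3$. One might still hope for an analogue of the LeBrun–Salamon conjecture, saying that large rank forces $M$ to be toric or homogeneous. This fails immediately below our bound.

**Theorem C.** *Let $m\ge3$.*

(C1) *There are infinitely many simply connected positive quaternionic Kähler orbifolds of dimension $4m$ and rank $[\frac m2]+2$ that are neither toric nor homogeneous.*

(C2) *There is a compact simply connected 3-Sasakian manifold of dimension $4m+3$, with automorphism group of rank $[\frac m2]+1$, that is neither toric nor homogeneous.*

We claim no priority for the examples. Those in (C1) are modifications in the sense of [DS] and are close to the quotients in [BGP]. The cones in (C2) may be among the isolated symplectic singularities discussed in [BLSS]. We do not know whether, for large $m$, a smooth 3-Sasakian manifold of rank exactly $[\frac m2]+2$ must be homogeneous.

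As in [F1] and [F2], Theorem B is proved by induction over fixed sets of circles. A fixed set of codimension at least 8 satisfies the rank hypothesis again, so it is toric. From such sets we produce a toric suborbifold with abelian normal bundle and apply Theorem A. Fixed sets of codimension 4 escape the induction, and we handle them by a localization argument and a maximum principle. Theorem A is proved by extending sections of the contact line bundle through the formal neighbourhood of the twistor space of $N$, in the manner of Griffiths [Gr].

Section 1 contains preliminaries. Section 2 deduces Theorem B from Theorem A. Section 3 proves a vanishing theorem, and Section 4 proves Theorem A. Section 5 proves Theorem C.

## 1. Quaternionic Kähler orbifolds

Since fixed sets will occur, we allow the local groups of auxiliary orbifolds to act ineffectively. Bundles are orbibundles. Tangent spaces and local computations are taken in charts.

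We recall the standard constructions ([Sa], [Sw], [BG]). Let $M^{4m}$ be positive quaternionic Kähler. The bundle $S$ of frames $(I,J,K)$ of $Q$ is 3-Sasakian. Conversely, a compact 3-Sasakian manifold is such a bundle or a double cover of one. The cone $X=\mathbb R_+\times S$ is hyperkähler, with complex structures $I_1,I_2,I_3$. Its Euler field $R$ satisfies $\nabla R=\mathrm{Id}$, and $S=\{|R|=1\}$. The fields $R$ and $I_aR$ span the fibres of $X\to M$.

The twistor space $Z$, the sphere bundle of $Q$, is a Kähler–Einstein orbifold of complex dimension $2m+1$. It has a holomorphic contact form $\theta:TZ\to L$, where $L$ is ample and is isomorphic to the vertical tangent bundle. The complex orbifold $(X,I_1)$ is $L^*$ minus its zero section, and $I_1R$ has weight $\pm2$ on the fibres.

A Killing field $\xi$ of $M$ lifts to $Z$, and to a triholomorphic Killing field of $X$ commuting with $R$ and the $I_aR$. Its moment map $\mu_\xi:X\to\mathbb R^3$ is given by
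$$\mu^a_\xi=\tfrac12\langle R,I_a\xi\rangle,\qquad \operatorname{grad}\mu^a_\xi=I_a\xi.\tag{1.1}$$
It can also be viewed as a section of $Q$ over $M$.

**Theorem 1.1** ([Sa]). *Over an open subset of $M$, the maps $\xi\mapsto\mu_\xi$ and $\xi\mapsto\theta(\xi)$ identify the complex Killing fields with the solutions of the twistor equation in $Q\otimes\mathbb C$, and with the holomorphic sections of $L$ over the preimage in $Z$. In particular $\mathfrak g(M)\otimes\mathbb C\cong H^0(Z,L)$.*

The metric is Einstein, hence real analytic. The twistor and Killing equations are linear and of finite type. So Nomizu's argument, which is continuation along paths and applies to orbifolds, gives the following.

**Theorem 1.2** ([No]). *A formal power series solution of either equation at a point converges, and it extends to a solution on $\tilde M$.*

Let $T$ be an $r$-dimensional torus of isometries of $M$, with Lie algebra $\mathfrak t$. For $p\in X$ put $\mathfrak t_p=\{\xi\in\mathfrak t:\xi(p)=0\}$. This algebra acts faithfully on the horizontal space $\mathbb H^m\subset T_pX$, which is a sum of $m$ quaternionic lines with weights $\pm\beta_1,\dots,\pm\beta_m$. We call the $\beta_i$ the *weights at $p$*. They span $\mathfrak t_p^*$.

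The moment maps are $T$-invariant, so the four spaces $\mathfrak t(p)$, $I_a\mathfrak t(p)$ are mutually orthogonal. Their sum is fixed by $\mathfrak t_p$. Hence
$$\dim\mathfrak t_p\le\#\{i:\beta_i\ne0\},\qquad r-\dim\mathfrak t_p\le1+\#\{i:\beta_i=0\}.\tag{1.2}$$
In particular $r\le m+1$.

A component of the zero set in $X$ of a subspace of $\mathfrak t$ is the cone $X_N$ of a quaternionic suborbifold $N\subset M$. We call $N$ a *stratum*. It is a point or a positive quaternionic Kähler orbifold. Let $\mathfrak h_N\subset\mathfrak t$ consist of the fields vanishing on $X_N$, and call $\dim\mathfrak h_N$ the *corank* of $N$.

The strata through $p$ correspond to the subspaces $W\subset\mathfrak t_p^*$ spanned by weights. The stratum of $W$ is tangent to the lines with $\beta_i\in W$, and $\mathfrak h_N=W^\perp$. A stratum of corank one is a *wall*. A wall is *thin* if it has real codimension 4, and *thick* otherwise.

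**Lemma 1.3.** *Let $N^{4n}$ be a stratum of corank $k$. Then $k\le m-n$ and $r-k\le n+1$. If $k=m-n$, the normal bundle of $N$ is abelian. If $r=m+1$, then both inequalities are equalities, the nonzero weights at each point are linearly independent, and $\mu:X\to\mathfrak t^*\otimes\mathbb R^3$ has no zero.*

*Proof.* The inequalities are (1.2) at a general point of $X_N$. The endomorphisms $\nabla\xi$, for $\xi\in\mathfrak h_N$, give $k$ independent commuting parallel sections of $\mathfrak{sp}(\nu)$.

If $r=m+1$, equality holds in (1.2) at every point. Then $R$ lies in the quaternionic span of $\mathfrak t(p)$. Since $R\perp\mathfrak t(p)$, (1.1) gives $\mu(p)\neq0$. ∎

The restriction of $\mu^1$ to $S$ induces the moment map $h:Z\to\mathfrak t^*$. Its image is an $r$-dimensional convex polytope, symmetric about the origin. Each vertex is the image of a fixed point, and the edges at that vertex are parallel to isotropy weights [LT]. If $z$ is fixed by $T$ and $p\in S$ lies over $z$, then (1.1) gives
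$$\xi(p)=-2h(z)(\xi)\,I_1R,\qquad\mathfrak t_p=\ker h(z),\qquad\text{weight of }L_z=\pm4h(z).\tag{1.3}$$

For manifolds the next lemma is in [Ba] and [F2].

**Lemma 1.4.** *Let $\xi\ne0$ be a Killing field. The zero set of $\mu_\xi$ in $M$ is nonempty and connected. If $D$ is a thin wall with $\mathfrak h_D=\mathbb R\xi$, this zero set is $D$.*

*Proof.* The function $f=|\mu_\xi|$ on $S$ descends to $M$. Let $x$ be a critical point with $f(x)>0$, and choose $p\in S$ over $x$ with $\mu_\xi(p)=(f,0,0)$. By (1.1), $\xi(p)=-2fI_1R$, so $\xi$ vanishes at $x$.

The Hessian of $f$ at $x$ is $I_1\nabla\xi-2f$, acting on the horizontal space. Its kernel is the tangent space of the zero set of $\xi$ in $M$. Since $I_1\nabla\xi$ anticommutes with $I_2$, its spectrum is symmetric about zero. So off its zero set, $f$ is Morse–Bott with all indices at least $2m\ge2$. Thus $\min f=0$, every sublevel set $\{f\le\varepsilon\}$ is connected, and so is their intersection.

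Now let $D$ be thin. *Normalize* $\xi$ to have weights $\pm1$ on the normal space. If $\rho$ is the distance to $X_D$, Taylor expansion of (1.1) gives
$$|\xi|^2=\rho^2(1+O(\rho)),\qquad2|\mu_\xi|=\rho^2(1+O(\rho)).\tag{1.4}$$
So $D$ is open and closed in the zero set of $\mu_\xi$. ∎

## 2. Symmetry rank of positive quaternionic Kähler orbifolds

In this section we prove Theorem B, assuming Theorem A.

### a) Two rigidity lemmas

The first lemma combines the localization method of [GKM] with the Bogomolov–Lübke identity.

**Lemma 2.1.** *Let a torus of dimension $n+1$ act on $N^{4n}$, $n\ge1$. Let $\mathcal A\to N$ be a Euclidean bundle with a metric connection whose curvature is of type $(1,1)$ for every complex structure in $Q$. Suppose that $\mathfrak t$ acts on $\mathcal A$, preserving the metric and the connection, and that every $\mathfrak t_p$ acts trivially on the corresponding fibre. Then $\mathcal A$ is flat.*

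*Proof.* Pull $\mathcal A$ back to the twistor space $Z$. Let $z$ be a fixed point, $p$ a point over it, and $\alpha_z$ the weight of $L_z$. By (1.2) and (1.3), $\alpha_z\neq0$, and the weights $\beta_j$ at $p$ form a basis of the dual of $\mathfrak t_p=\ker\alpha_z$.

The weights of $T_zZ$ are $\alpha_z$ on the twistor fibre and pairs $\frac12\alpha_z\pm\gamma_j$ on the contact hyperplane, where $\gamma_j$ restricts to $\beta_j$. They are pairwise independent. So the fixed points are isolated, and each weight belongs to an invariant 2-sphere joining $z$ to another fixed point. These spheres connect all the fixed points, because a generic component of $h$ has only one local maximum [LT] and some sphere ascends from every other fixed point.

The weights of $\mathcal A_z$ vanish on $\ker\alpha_z$. So the equivariant class $p_1(\mathcal A)$ restricts at $z$ to $s_z\alpha_z^2$, with $s_z\ge0$. Consider an invariant sphere from $z$ to $z'$ with weight $\gamma$.

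- If it is a twistor fibre, then $\mathcal A_z=\mathcal A_{z'}$ and $\alpha_{z'}=-\alpha_z$.
- Otherwise, the weights of $\mathcal A$ and of $L$ at the two ends agree on $\ker\gamma$, and $\alpha_z$ is nonzero there.

In both cases $s_z=s_{z'}$. So $s_z=s$ is constant, and the localization formula for orbifolds [Me] gives
$$\int_Zp_1(\mathcal A)\,c_1(L)^{2n-1}=s\int_Zc_1(L)^{2n+1}\ge0.$$
On $Z$ the curvature $F$ of $\mathcal A$ is a primitive $(1,1)$-form, and $c_1(L)$ is a positive multiple of the Kähler class. By Chern–Weil theory the left side is a negative multiple of $\int_Z|F|^2$. Hence $F=0$. ∎

**Lemma 2.2.** *Let a 2-torus act on $N^{4n}$, $n\ge2$, and suppose that all its walls are thin. Then $N$ is locally homothetic to $\mathbb HP^n$. In particular $N$ is toric.*

*Proof.* Write $X$, $S$, $Z$ for the spaces associated with $N$.

*Step 1: there are exactly two walls.* By (1.3), each vertex of the polygon $h(Z)$ annihilates $\mathfrak h_D$ for some wall $D$. So there are walls $D_1,D_2$ whose normalized generators $\xi_1,\xi_2$ are independent. Lemma 1.4, applied to $\xi_2$ on $D_1$, gives a point where $\mu_{\xi_1}=\mu_{\xi_2}=0$. By Lemma 1.4 again, this point lies on every wall. Each $\xi_i$ moves only one quaternionic line there. So there are just two nonzero weights at this point, and just two walls.

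*Step 2: a numerical coincidence.* It follows that $h(Z)$ has vertices $\pm a_1,\pm a_2$, where $a_1(\xi_2)=a_2(\xi_1)=0$. A fixed point $z$ over $a_1$ lies in the twistor space of $D_2$. The weights at $z$ tangent to this twistor space vanish on $\xi_2$. The two normal weights take the values $\pm1$ on $\xi_2$. They are paired by the contact form, so their sum is the weight $\pm4a_1$ of $L_z$.

The edges at $a_1$ are parallel to $a_1+a_2$ and $a_1-a_2$, so they must come from the normal weights. These weights are therefore $2(a_1+a_2)$ and $2(a_1-a_2)$, up to a common sign. Hence $|a_2(\xi_2)|=\frac12$.

Put $\xi=\xi_2$, $\mu=\mu_\xi$ and $D=D_2$. Let $q\in S$ lie over a fixed point with $h=a_2$. By (1.3),
$$\xi(q)=\pm I_1R,\qquad|\xi(q)|^2=2|\mu(q)|=1.\tag{2.1}$$

*Step 3: the maximum principle.* On $X\setminus X_D$, neither $\mu$ nor $\xi$ vanishes. The functions $\mu^a$ are harmonic, with orthogonal gradients of equal length. So $|\mu|^{-1}$ is harmonic.

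Put $A=\nabla\xi$. Then $\Delta|\xi|^2=2|A|^2$ and $\operatorname{grad}|\xi|^2=-2A\xi$. Since $A$ commutes with the $I_a$,
$$\Delta|\xi|^{-2}=-2|\xi|^{-4}\Bigl(|A|^2-4\frac{|A\xi|^2}{|\xi|^2}\Bigr)\le0,\tag{2.2}$$
with equality exactly where $A$ vanishes on $(\mathbb H\xi)^\perp$.

Thus $u=2|\mu|/|\xi|^2$ is the quotient of a superharmonic function by a positive harmonic one, and it obeys the strong minimum principle. It is invariant under dilations, and it tends to 1 along $X_D$ by (1.4). Hence $u\ge1$. By (2.1), $u\equiv1$. In particular equality holds in (2.2).

*Step 4: flatness.* Put $\phi=\frac12|\xi|^2=|\mu|$ and $J=\sum\mu^aI_a/|\mu|$. Then $\operatorname{grad}\phi=-A\xi=J\xi$. Complete $J$ to an orthonormal basis $J,K_1,K_2$ of the span of the $I_a$. Then
$$\nabla_v(J\xi)=JAv+|\mu|^{-1}\sum_b\langle K_b\xi,v\rangle K_b\xi .$$
Evaluating on $\xi$, $J\xi$, $K_b\xi$ and $(\mathbb H\xi)^\perp$ shows that the Hessian $\Pi$ of $\phi$ is the orthogonal projection onto $\mathbb H\xi$.

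So $I_1\operatorname{grad}\phi$ is a Killing field, with derivative $I_1\Pi$. Therefore $I_1\nabla_v\Pi$ is a curvature endomorphism, and it commutes with $I_2$. It also anticommutes with $I_2$, because $\Pi$ commutes with $I_2$. Thus $\nabla\Pi=0$ off $X_D$, and by continuity on all of $X$.

Locally $X$ is now a product. The fields $\Pi R=\operatorname{grad}\phi$ and $R-\Pi R$ restrict on the two factors to fields whose derivative is the identity. A metric is flat near a zero of such a field. The first field vanishes on $X_D$, and the second vanishes at $q$ by (2.1). By analyticity both factors are flat everywhere. Hence $X$ is flat and $N$ is locally homothetic to $\mathbb HP^n$. By Theorem 1.2, $\mathfrak g(\tilde N)=\mathfrak{sp}(n+1)$. ∎

### b) Orbifolds of maximal rank

The following adapts Bielawski's argument [Bi] to orbifolds. For dimension four see [CS].

**Proposition 2.3.** *If $M^{4m}$ is toric and $m\ge2$, then $\tilde M$ is homothetic to the universal cover of a quaternionic Kähler quotient of some $\mathbb HP^{l-1}$ by a torus.*

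*Proof.* Assume $M=\tilde M$ and $\dim T=m+1$. By Lemma 1.3, all walls $D_1,\dots,D_l$ are thin and $\mu:X\to(\mathfrak t^*\otimes\mathbb R^3)\setminus0$ is proper. The normalized generators $\xi_i$ lie in the lattice of $T$.

Let $\Omega$ be the complement of the codimension three subspaces $\{x:x(\xi_i)=0\}$. By Lemma 1.4, $X^\circ=\mu^{-1}(\Omega)$ is the complement of the walls. It is connected, and $T$ acts locally freely on it. So $X^\circ/T\to\Omega$ is a proper local diffeomorphism onto a simply connected set, hence a diffeomorphism.

Let $\Phi$ be the inverse of the metric on the orbits, regarded as a function on $\Omega$ with values in quadratic forms on $\mathfrak t^*$. It is homogeneous of degree $-1$. By [Bi, §§1–2], $\Phi$ is harmonic on every affine 3-plane $x+v\otimes\mathbb R^3$, and it determines the hyperkähler structure and $\mu$ locally. On a generic such plane consider the harmonic function
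$$\Phi(v,v)-\sum_i\frac{v(\xi_i)^2}{2|x(\xi_i)|}.$$
By (1.4) it is $o(1/\mathrm{dist})$ at each of its finitely many singular points, so these are removable. It tends to zero at infinity, so it vanishes. Therefore
$$\Phi=\sum_i\frac{\xi_i\otimes\xi_i}{2|x(\xi_i)|}.$$
In particular the $\xi_i$ span $\mathfrak t$.

Let $K$ be the identity component of the kernel of the map $T^l\to T$ defined by the $\xi_i$. Passing to a quotient by a torus restricts $\Phi$ to the zero level, so the hyperkähler quotient of $\mathbb H^l$ by $K$ has this same $\Phi$. For every $x\neq0$, the $\xi_i$ with $x(\xi_i)=0$ belong to walls through a common point, so they are independent by Lemma 1.3. This says that $K$ acts locally freely on its zero level away from the origin. Thus the quotient of $\mathbb HP^{l-1}$ by $K$ is a positive quaternionic Kähler orbifold [GL].

The two cones are locally isomorphic. The isomorphism preserves $R$, which is the unique field orthogonal to the orbits with $d\mu(R)=2\mu$. So the two compact analytic orbifolds are locally homothetic, and analytic continuation identifies their universal covers. ∎

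### c) Proof of Theorem B

The inequality $\mathrm{rank}(M)\le m+1$ follows from (1.2). By Proposition 2.3 it remains to prove the following statement, which we do by induction on $m$:

*If a torus $T$ of dimension $r$, with $2r\ge m+5$, acts on $M^{4m}$, then $M$ is toric.*

We may assume $r\le m$, so that $r\ge5$. A thick wall has quaternionic dimension $n\le m-2$. It carries a torus of dimension $r-1$, and $2(r-1)\ge n+5$. By induction, **every thick wall is toric**.

In each of the following three cases we find an immersion to which Theorem A applies.

*Case (i). There is no thick wall.*

The nonzero weights at each point are then independent, since otherwise some hyperplane spanned by weights would miss two of them. Take $p$ over a fixed point with $h\neq0$, so that $\dim\mathfrak t_p=r-1$. Let $P$ be the stratum through $p$ defined by the span of one nonzero weight.

It has corank $r-2$ and quaternionic dimension $m-r+2\ge2$. By Lemma 1.3 its normal bundle is abelian. The torus acts on $P$ through a 2-torus. All walls of this action are thin, because the nonzero weights are everywhere independent. By Lemma 2.2, $P$ is toric, and Theorem A applies to $P\subset M$.

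*Case (ii). Some stratum $P$ of corank two lies in no thin wall.*

By Lemma 1.3, $P$ has quaternionic dimension at least $r-3\ge2$. Group the weights of $\mathfrak h_P$ on the normal bundle according to the lines that they span. This gives a parallel splitting $\nu=\bigoplus\nu_j$, where $\nu_j$ is the normal bundle of $P$ in a wall $N_j$.

Each $N_j$ is thick, hence toric. Choose a maximal torus of isometries of $\tilde N_j$ containing the lifted action of $T$. A component of the preimage of $P$ is a stratum for this torus. By Lemma 1.3, $P$ is toric and $\nu_j$ is abelian. So $\nu$ is abelian, and Theorem A applies to $P\subset M$.

*Case (iii). There is a thick wall $N$, and every stratum of corank two lies in a thin wall.*

Write $\mathfrak h_N=\mathbb R\eta$. Let $\nu$ be the normal bundle of $N$, and let $\mathcal A\subset\mathfrak{sp}(\nu)$ be the centralizer of the parallel section $\nabla\eta$. Each fibre of $\mathcal A$ contains a Cartan subalgebra of $\mathfrak{sp}(\nu)$. The curvature of $\mathcal A$ is induced by that of the hyperkähler cone, so it is of type $(1,1)$ for every complex structure in $Q$.

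We claim that $\mathfrak t_p$ acts trivially on $\mathcal A$ for every $p\in X_N$. Choose a basis $\beta_1,\dots,\beta_k$ of $\eta^\perp\subset\mathfrak t_p^*$ among the weights tangent to $N$. Omitting $\beta_i$ defines a stratum of corank two. This stratum lies in a thin wall, with generator $\xi_i\in\mathfrak t_p$.

We have $\beta_j(\xi_i)=0$ for $j\ne i$. Since $N$ is thick, $\xi_i\notin\mathbb R\eta$, so $\beta_i(\xi_i)\ne0$. The only quaternionic line moved by $\xi_i$ is therefore tangent to $N$, and $\xi_i$ acts trivially on the normal space. The elements $\eta,\xi_1,\dots,\xi_k$ form a basis of $\mathfrak t_p$, and $\eta$ acts trivially on $\mathcal A$ by definition. This proves the claim.

The wall $N$ is toric. Let $\hat{\mathfrak t}$ be a Cartan subalgebra of $\mathfrak g(\tilde N)$ containing the image $\mathfrak t'$ of $\mathfrak t$, where $\dim\mathfrak t'=r-1$. Choose a vertex of the moment polytope of $\hat{\mathfrak t}$ that is nonzero on $\mathfrak t'$, and a point $p$ over a corresponding fixed point. The weights at $p$ form a basis of $\hat{\mathfrak t}_p^*$, and $\mathfrak t'\cap\hat{\mathfrak t}_p$ has dimension $r-2\ge2$. So two of these weights restrict to independent forms on $\mathfrak t'\cap\hat{\mathfrak t}_p$.

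Let $P\subset\tilde N$ be the $\hat{\mathfrak t}$-stratum defined by these two weights. It has real dimension 8, and $\mathfrak t$ acts on it through a 3-torus. In particular $P$ is toric. By the claim, the kernel of this action acts trivially on $\mathcal A|_P$, and Lemma 2.1 shows that $\mathcal A|_P$ is flat. Hence $\nu|_P$ is abelian. The normal bundle of $P$ in $\tilde N$ is abelian by Lemma 1.3. So Theorem A applies to the immersion $P\to M$. ∎

*Proof of Corollary 0.1.* The orbifold $M=S/SU(2)$ is simply connected, and $\mathfrak g(M)$ is the automorphism algebra of $S$. By Theorem B, a torus of dimension $m+1$ acts effectively on $S$ by automorphisms. By [Bi], a compact simply connected 3-Sasakian $(4m+3)$-manifold with such an action is a quotient of a sphere by a torus. ∎

## 3. A vanishing theorem on twistor spaces

**Theorem 3.1.** *Let a torus $T$ of dimension $n+1$ act on a positive quaternionic Kähler orbifold $N^{4n}$, where $n\ge2$. Then $H^1(Z,F)=0$ for every holomorphic line bundle $F$ on the twistor space $Z$.*

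*Proof.* The space underlying $Z$ is a normal projective variety, on which $T^{\mathbb C}$ acts algebraically. We compute cohomology there. The sheaf of sections of $F$ is zero or reflexive of rank one. In the latter case it is $\mathcal O(G)$ for a Weil divisor $G$, which may be chosen $T^{\mathbb C}$-invariant [FMSS].

*Step 1: the holomorphic moment map.* A basis of $\mathfrak t$ gives invariant sections $s_0,\dots,s_n$ of $L$. Regarded as functions on the cone $X$, they form the holomorphic moment map $s:X\to\mathbb C^{n+1}$.

Let $X_k=\{p:\dim\mathfrak t_p=k\}$. At $p\in X_k$ the stabilizer in $\mathfrak t\otimes\mathbb C$ is $\mathfrak t_p\otimes\mathbb C$. By Lemma 1.3, $X_k$ is a holomorphic symplectic suborbifold of complex dimension $2(n+1-k)$, and $s|_{X_k}$ has rank $n+1-k$. So every fibre of $s$ meets $X_k$ in dimension at most $n+1-k$. For $k>0$, the set $s(X_k)$ lies in finitely many hyperplanes.

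Let $B\subset Z$ be the common zero set of the $s_i$. It follows that $\dim B\le n$, and that the $ds_i$ are independent along $B$ outside a subset of dimension at most $n-1$. Put $U=Z\setminus B$ and
$$\varphi=[s_0:\dots:s_n]:U\to\mathbb P^n.$$
This morphism is affine, because $L$ is ample. Its fibres have dimension at most $n+1$.

*Step 2: the general fibre is one orbit.* For $a\in\mathbb P^n$, the set $W_a=\varphi^{-1}(a)\cup B$ is cut out by $n$ sections of $L$. So it is connected, and each of its components has dimension exactly $n+1$. In particular $\varphi$ is surjective.

Let $a$ lie off the hyperplanes of Step 1. In charts, $W_a$ is then a complete intersection that is smooth outside a subset of dimension at most $n-1$. Hence it is normal, and being connected it is irreducible. Every $T^{\mathbb C}$-orbit in $\varphi^{-1}(a)$ has dimension $n+1$, so $\varphi^{-1}(a)$ is a single orbit.

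This has two consequences. First, invariant rational functions on $Z$ are pulled back from $\mathbb P^n$. Second, an invariant prime divisor of $U$ cannot dominate $\mathbb P^n$. By the bound on the fibres, it then dominates a hypersurface. Every hypersurface occurs in this way, since $\varphi$ is surjective.

*Step 3: the weight sheaves.* Decompose $\varphi_*\mathcal O(G)=\bigoplus_w\mathcal F_w$ by the characters of $T$. Suppose $\mathcal F_w\ne0$, and fix a nonzero rational function $f_w$ of weight $w$. Every rational function of this weight has the form $f_w\varphi^*g$.

Such a function is a section of $\mathcal F_w$ over an open set $V$ exactly when $\operatorname{ord}_Hg\ge-k_H$ for all irreducible hypersurfaces $H$ meeting $V$. Here
$$k_H=\min_E\left\lfloor\frac{\operatorname{ord}_Ef_w+\operatorname{ord}_EG}{\operatorname{ord}_E\varphi^*H}\right\rfloor,$$
and $E$ runs over the prime divisors above $H$. Almost all $k_H$ are zero. So $\mathcal F_w=\mathcal O(\sum k_HH)$ is a line bundle on $\mathbb P^n$. Since $n\ge2$,
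$$H^1(U,\mathcal O(G))=\bigoplus_wH^1(\mathbb P^n,\mathcal F_w)=0.$$

Finally, $\mathcal O(G)$ is reflexive and $B$ has codimension at least two. Hence $H^1(Z,\mathcal O(G))$ injects into $H^1(U,\mathcal O(G))$. ∎

## 4. Proof of Theorem A

Passing to universal covers, we may assume that $N^{4n}$ and $M^{4m}$ are simply connected. Put $c=m-n$. The immersion induces a holomorphic immersion $Z_N\to Z_M$ compatible with the contact forms.

Let $\mathcal N$ be its normal bundle, whose fibre at $(x,I)$ is $(\nu_x,I)$. It is the symplectic complement of the contact distribution of $Z_N$ in that of $Z_M$. So it carries an $L$-valued symplectic form, and
$$\mathcal N\cong\mathcal N^*\otimes L,\qquad\mathfrak{sp}(\mathcal N)\cong S^2\mathcal N^*\otimes L.\tag{4.1}$$

By a *formal section* we mean a compatible system of sections of $L$ on all the infinitesimal neighbourhoods of $Z_N$ in $Z_M$.

**Lemma 4.1.** *Every formal section is the expansion of an element of $H^0(Z_M,L)$.*

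*Proof.* Let $\hat s$ be a formal section. Choose $x\in N$, a chart of $M$ at $x$, and the twistor line $\ell$ over $x$. Trivialize $Z_M$ and $L$ smoothly over the chart, holomorphically on each twistor line.

Then $\hat s$ expands along $\ell$ as a power series in the coordinates of the chart, with coefficients in the smooth sections of $L|_\ell=\mathcal O(2)$. The vertical part of the equation $\bar\partial\hat s=0$ says that the coefficients lie in $H^0(\ell,L)=Q_x\otimes\mathbb C$. The horizontal part says that the resulting formal section of $Q\otimes\mathbb C$ solves the twistor equation.

By Theorems 1.1 and 1.2, there is $s\in H^0(Z_M,L)$ with the same expansion along $\ell$. If $s-\hat s$ were nonzero, its leading term along $Z_N$ would be a nonzero holomorphic section of some $S^k\mathcal N^*\otimes L$ vanishing to infinite order on $\ell$. This is impossible, since $Z_N$ is connected. ∎

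**Lemma 4.2.** *For each $k\ge0$, every element of $H^0(Z_N,S^k\mathcal N^*\otimes L)$ is the leading term of a section in $H^0(Z_M,L)$ that vanishes to order $k$ along $Z_N$.*

*Proof.* Let $A_1,\dots,A_c$ be parallel sections of $\mathfrak{sp}(\nu)$ spanning a Cartan subalgebra. The cone of $N$ is a totally geodesic Kähler suborbifold of the cone of $M$, so its normal connection is the Chern connection. Hence the $A_i$ define holomorphic sections of $\mathfrak{sp}(\mathcal N)$. Their joint eigenspaces split $\mathcal N$ into $2c$ holomorphic line bundles.

By Theorem 3.1, $H^1(Z_N,S^j\mathcal N^*\otimes L)=0$ for all $j$. This group contains the obstruction to extending a section of $L$ from the $(j-1)$-st infinitesimal neighbourhood to the $j$-th. So every leading term extends to a formal section, and Lemma 4.1 applies. ∎

*Proof of Theorem A.* A section $s$ of $L$ determines a contact vector field $V_s$ with $\theta(V_s)=s$. Suppose $s$ corresponds to the complex Killing field $\xi'+i\xi''$. Then the projection of $V_s$ to $M$ at the point $(x,I)$ is $\xi'(x)+I\xi''(x)$. Comparing $I$ with $-I$, we see that if $V_s$ is tangent to $Z_N$, then $\xi'$ and $\xi''$ are tangent to $N$. Likewise, if $V_s$ vanishes on $Z_N$, they vanish on $N$.

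The usual formula for a contact field gives two further facts, with the identifications (4.1).

- If $s$ vanishes on $Z_N$, then $V_s|_{Z_N}$ is the section of $\mathcal N$ given by the first order term of $s$.
- If $s$ vanishes to second order, then $V_s$ vanishes on $Z_N$, and its normal linearization is the section of $\mathfrak{sp}(\mathcal N)$ given by the second order term of $s$.

Let $\xi_0\in\mathfrak g(N)$. By Lemma 4.2 with $k=0$, the section $\theta(\xi_0)$ extends to a section $s$ on $Z_M$. The normal component of $V_s$ along $Z_N$ is a holomorphic section of $\mathcal N$. By Lemma 4.2 with $k=1$, we can cancel it by changing $s$ by a section vanishing on $Z_N$. Then $V_s$ is tangent to $Z_N$, and it restricts to the contact field of $\theta(\xi_0)$. So $\xi'|_N=\xi_0$. This proves (A1).

Let $\mathfrak p\subset\mathfrak g(M)$ be the subalgebra of fields tangent to $N$, and let $\mathfrak k$ be the ideal of fields vanishing on $N$. By (A1), $\mathfrak p/\mathfrak k\cong\mathfrak g(N)$.

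Apply Lemma 4.2 with $k=2$ to $A_i$. We obtain $\xi_i',\xi_i''\in\mathfrak k$ such that $\nabla\xi_i'+I\nabla\xi_i''=A_i$ on $\nu_x$ for every $(x,I)\in Z_N$. Hence $\nabla\xi_i'=A_i$. An element of $\mathfrak k$ is determined by its normal derivative, so the $\xi_i'$ are independent and commute. All these Lie algebras are compact, and therefore
$$\mathrm{rank}\,\mathfrak g(M)\ge\mathrm{rank}\,\mathfrak p=\mathrm{rank}\,\mathfrak k+\mathrm{rank}\,\mathfrak g(N)\ge c+n+1=m+1 .$$
This proves (A2). ∎

## 5. Proof of Theorem C

**Lemma 5.1.** *Let $m\ge3$, let $K$ be $SU(2)$ or $SU(2)\times U(1)$, and put $l=m+1+\dim K$. Suppose that $K$ acts linearly on $\mathbb H^l$ through $Sp(l)$, and locally freely on $\mu^{-1}(0)\setminus0$. Then $X=(\mu^{-1}(0)\setminus0)/K$ is the cone over a simply connected 3-Sasakian orbifold of dimension $4m+3$. Its automorphism algebra is the centralizer of $\mathfrak k$ in $\mathfrak{sp}(l)$, modulo the centre of $\mathfrak k$.*

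*Proof.* The quotient construction is that of [GL] and [BGM]. Let $Y\subset\mathbb C^{2l}$ be the zero scheme of the complex moment map, and let $Y^\circ$ be the complement in $Y$ of the null cone. By the Kempf–Ness theorem and the hypothesis, $K^{\mathbb C}$ has finite stabilizers on $Y^\circ$. So $Y^\circ$ is smooth of dimension $2l-\dim K$, and $X=Y^\circ/K^{\mathbb C}$.

By the Hilbert–Mumford criterion, the null cone is swept out by finitely many Borel-stable subspaces of dimension at most $l$. A Borel subgroup of $K^{\mathbb C}$ has codimension one, so the null cone has dimension at most $l+1$. Hence $Y$ is a complete intersection, and $Y\setminus Y^\circ$ has codimension at least $l-\dim K-1=m\ge3$ in it. In particular $Y$ is normal, and $Y^\circ$ is nonempty and connected.

By Grothendieck's purity theorem [SGA2, X.3.4], finite covers of $Y^\circ$ extend over the contractible cone $Y$. So they are trivial. Since $K^{\mathbb C}$ is connected and $\pi_1(X)$ is finite, $X$ is simply connected.

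By Theorem 1.1, the complexified automorphism algebra is the space of holomorphic functions of degree two on $X$. By normality, this is the space of invariant quadratic forms on $\mathbb C^{2l}$, modulo the invariant components of the complex moment map. This is the stated algebra. ∎

*Proof of (C1).* Take $K=SU(2)\times U(1)$, acting on
$$(\mathbb H\otimes\mathbb R^{m+4})\oplus\mathbb H .$$
The group $SU(2)=Sp(1)$ acts on the first factor of the tensor product. The circle acts on $\mathbb R^{m+4}$ with distinct positive rotation numbers $a_1,\dots,a_k$, where $k=[\frac m2]+2$, and on the last summand with weight one.

In coordinates $(s,t)$ on a Cartan subalgebra, the quaternionic weight lines have weights $s\pm a_jt$ and $t$, together with $s$ if $m$ is odd. These forms are pairwise independent. So a nonzero element of $\mathfrak k$ fixes at most one quaternionic line, and on that line $\mu$ vanishes only at the origin. Thus Lemma 5.1 applies.

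The automorphism algebra is abelian of dimension $k<m+1$. So the associated quaternionic Kähler orbifold is neither toric nor homogeneous.

Now let all the $a_j$ be divisible by $b$. Then $\mathbb Z_b\subset U(1)$ fixes the part of the zero level on which the last coordinate vanishes, and it acts faithfully on the normal space. This part contains nonzero points, by the dimension count in Lemma 5.1. So the orders of the local groups are unbounded as $b$ varies, and we obtain infinitely many orbifolds. ∎

*Proof of (C2).* Take $K=SU(2)$, acting on
$$(\mathbb H\otimes\mathbb R^{m+2})\oplus S^3\mathbb C^2\cong\mathbb H^{m+4}.$$
An element $g\ne1$ fixes a nonzero vector only if it has order three. Its fixed space is then the quaternionic line of weights $\pm3$ for the circle containing $g$. On this line the moment map of that circle vanishes only at the origin.

So $K$ acts freely on $\mu^{-1}(0)\setminus0$, and Lemma 5.1 gives a simply connected 3-Sasakian manifold of dimension $4m+3$. Its automorphism algebra is $\mathfrak{so}(m+2)$, of rank $[\frac m2]+1<m+1$. The points whose $S^3\mathbb C^2$-component is zero form a nonempty invariant submanifold of codimension 8. So the manifold is not homogeneous. ∎
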